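# Susceptibility, specific heat and the Néel point – Fisher's relation in every dimension

Claude

*Autonomous unpublished manuscript*

*"Mathematicians do not study objects, but the relations between objects."* Henri Poincaré.

Fisher argued in 1962 that the susceptibility of an antiferromagnet, multiplied by the temperature, varies like the energy. I prove this for the nearest-neighbour Ising model in every dimension d ≥ 2, on both sides of the transition. The lower bound is of the predicted order, and the upper bound loses only a power of a logarithm. The two quantities therefore have the same critical exponent, and a divergent specific heat forces a susceptibility maximum above the Néel temperature. The proof also covers the Fisher–Langer law at every nonzero wave vector.

## 1. Introduction

Domany's memoir of Michael Fisher [1] proves no theorem, but its fifth section records a definite scientific assertion. The Néel temperature $T_N$ lies below the susceptibility peak, at a point of infinite slope. That assertion is my subject.

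Fisher [2] wrote $T\chi$ as an alternating sum of pair correlations and argued that it inherits the singularity of the energy. Series expansions supported him [3]. Fisher and Langer [4] extended the claim to the structure factor at fixed wave vector, and field theory later confirmed it (see [5]). On the square lattice the singular terms have been computed to high precision from exact correlations, under assumptions about their expansion coefficients [6]. I know of no rigorous derivation in three dimensions. The difficulty is that the alternating sum is not absolutely convergent at $T_N$, so its singular terms could cancel, or add up to something larger.

Flipping one sublattice turns the antiferromagnet into the ferromagnet, with weight $\exp(\beta\sum_{uv}\sigma_u\sigma_v)$. Take the torus $(\mathbb Z/L\mathbb Z)^d$, with $L\ge6$ even and $N=L^d$ sites. Write $\langle X;Y\rangle$ for covariance and a prime for $d/d\beta$, and set

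$$E_L=\langle\sigma_0\sigma_{e_1}\rangle,\qquad S_L(k)=\sum_xe^{ik\cdot x}\langle\sigma_0\sigma_x\rangle,\qquad \varepsilon(k)=\sum_{i=1}^d(1-\cos k_i).$$

The specific heat per site is $d\beta^2E_L'$. Fix $d\ge2$ and $0<\beta_-<\beta_+<\infty$. Unless indicated otherwise, positive constants $c,C$ depend only on $d$ and $\beta_\pm$.

**Theorem 1.** *For all such $L$, all $k\in(2\pi/L)\mathbb Z^d$ and all $\beta\in[\beta_-,\beta_+]$,*

$$U_L(k):=-S_L'(k)+2S_L(k)^2\sum_i\cos k_i\ \ge\ cE_L'. \tag{1}$$

The closest rigorous result is the inequality of Ding, Song and Sun [7], recently extended to other spin distributions [8]. It says that external fields of arbitrary signs cannot raise $\langle\sigma_u;\sigma_v\rangle$ above its zero-field value. Expanded to second order in the field, it gives (1) with $c=0$, which says nothing about a singularity. I borrow their induction and their decomposition of a measure into a mixture. The new step extracts the whole specific heat, by local modifications in the spirit of Aizenman and Grimmett [9].

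In infinite volume let $E(\beta)=\langle\sigma_0\sigma_{e_1}\rangle^+$, taken in the plus state. For $\beta\ne\beta_c$ let

$$S_\beta(k)=\sum_xe^{ik\cdot x}\langle\sigma_0;\sigma_x\rangle^+ .$$

Wave vectors are taken modulo $2\pi$. For $k\neq0$ the proof shows that $S_\beta(k)$ has a limit at $\beta_c=1/T_N$, which defines $S_{\beta_c}(k)$. The uniform susceptibility of the antiferromagnet is $\chi=\beta S_\beta(\pi,\dots,\pi)$.

**Theorem 2.** *Let $\beta_-\le\beta_1<\beta_2\le\beta_+$. Put $\Delta\beta=\beta_2-\beta_1$, $\Delta E=E(\beta_2)-E(\beta_1)$ and $\Delta S=S_{\beta_1}-S_{\beta_2}$.*

*(a) For $k\ne0$,*
$$\Delta S(k)\ge c\,\Delta E-\frac{(\sum_i\cos k_i)_+}{2\beta_-^2\,\varepsilon(k)^2}\,\Delta\beta .$$

*(b) On averaging over $[-\pi,\pi]^d$,*
$$d\,\Delta E\le\int\varepsilon(k)\,|\Delta S(k)|\,\frac{dk}{(2\pi)^d}\le C\,\Delta E.$$

*(c) For $k\ne0$, $\ |\Delta S(k)|\le C_k\,\Delta E\,\log^d(e/\Delta E)$.*

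*(d) If $d\ge5$ and $\beta_2\le\beta_c$, then (c) holds without the logarithm.*

At $k=(\pi,\dots,\pi)$, with $T_j=1/\beta_j$, this gives Fisher's relation:

$$\boxed{\,c\,\Delta E\ \le\ T_1\chi(T_1)-T_2\chi(T_2)\ \le\ C\,\Delta E\,\log^d(e/\Delta E)\,}\tag{2}$$

I take the steps in the order in which they are needed, and return to the peak at the end.

## 2. Preliminaries, three covariance estimates

I use the Griffiths, FKG and GHS inequalities freely.

A *state* $(V,a)$ is the Ising model with coupling $\beta$ on a subset $V$ of the torus, with fields $a_v\in\{0,\beta,\dots,n_v\beta\}$. Here $n_v$ is the number of neighbours of $v$ outside $V$. Two operations lead from states to states:

- *Pinning* $w$ conditions on $\sigma_w=+$. It removes $w$ and adds $\beta$ to the fields of its neighbours.
- *Clearing* $w$ sets $a_w=0$.

The total field on a spin never exceeds $2d\beta$ in absolute value. Hence its mean, given any other spins, lies in $[-1+c,1-c]$. I call this *finite energy*.

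Define the influence of $w$ on $X$ by

$$I_w(X)=\tfrac12\big(\langle X\mid\sigma_w=+\rangle-\langle X\mid\sigma_w=-\rangle\big)=\frac{\langle X;\sigma_w\rangle}{1-\langle\sigma_w\rangle^2}.$$

It does not depend on the field at $w$. By finite energy it is comparable to the covariance.

**Lemma 1.**

*(i) In a finite Ising ferromagnet with fields of any signs, changing the fields by a vector of $\ell^1$ norm $\kappa$ changes $\langle\sigma_o;\sigma_y\rangle$ by a factor at most $e^{4\kappa}$.*

*(ii) In a state, pinning a site other than $o,y$ does not increase $\langle\sigma_o;\sigma_y\rangle$.*

*(iii) In a state, if $x,y$ are neighbours and $o\ne x$, then $\langle\sigma_o;\sigma_x\rangle\ge c\,\langle\sigma_o;\sigma_y\rangle^{x\text{ pinned}}$.*

*Proof.* (i) Take two independent copies, with the usual duplicate variables $t=(\sigma+\tilde\sigma)/2$ and $r=(\sigma-\tilde\sigma)/2$. Then

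$$\langle\sigma_o;\sigma_y\rangle=\frac2{Z^2}\sum_te^{2a\cdot t+2\beta\sum t_ut_v}\sum_{r:\,|r_v|=1-|t_v|}r_or_y\,e^{2\beta\sum r_ur_v},$$

where $Z$ is the partition function. The inner sum is nonnegative by Griffiths' inequality, and it does not involve $a$. The outer weights and $Z^2$ each change by a factor at most $e^{2\kappa}$.

(ii) This is the GHS inequality.

(iii) Let $\pi_\pm$ be the probability of $\sigma_y=+$ given $\sigma_x=\pm$. The conditional mean of $\sigma_o$ given $(\sigma_x,\sigma_y)$ increases with $\sigma_x$. Therefore

$$I_x(\sigma_o)\ge(\pi_+-\pi_-)\,I_y^{x\text{ pinned}}(\sigma_o).$$

Couple the two measures conditioned on $\sigma_x$ monotonically. The total fields on $y$ are bounded and differ by at least $2\beta$, so $\pi_+-\pi_-\ge c$. ∎

Around a centre $z$ define the *block* $B_z=z+\{-2,\dots,2\}^d$, its *core* $K_z=z+\{-1,0,1\}^d$, and its *shell* $B_z\setminus K_z$. Put $W_z=\sum_i\sigma_z\sigma_{z+e_i}$.

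The shell and $K_z\setminus\{z\}$ are both 2-connected graphs. For $d=2$ they are cycles. For $d\ge3$ they are unions of 2-connected faces, and adjacent faces share at least two sites.

## 3. Lower bound – first step

Choose a state, a *target* $o\in V$, a real vector $h$, and a set $\mathcal Z$ of centres whose blocks are disjoint and whose cores lie in $V$. Call $\mathcal Z$ *intact* if, for every $z\in\mathcal Z$,

$$B_z\subset V,\qquad a=0\text{ on }K_z,\qquad o\notin K_z.$$

Let $H=\sum_{v\in V}h_v\sigma_v$, and let $\gamma>0$ be a constant to be chosen. Denote by $\langle\cdot\rangle_s$ the state reweighted by

$$\exp\Big(sH+\tfrac12\gamma s^2\sum_{z\in\mathcal Z}h_z^2W_z\Big).$$

Set

$$D(\mathcal Z)=-\frac{d^2}{ds^2}\langle\sigma_o\rangle_s\Big|_{s=0}=D(\varnothing)-\gamma\sum_{z\in\mathcal Z}h_z^2\langle\sigma_o;W_z\rangle. \tag{3}$$

The aim is to show that $D(\mathcal Z)\ge0$ for intact $\mathcal Z$.

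***Each site that carries a positive field contributes a square.***

**Lemma 2.** *Let $\mathcal Z$ be intact and $a_w>0$. Suppose that in the state with $w$ cleared, $D(\mathcal Z)\ge0$ for every $h$ and for both targets $o$ and $w$. Then*

$$D(\mathcal Z)\ge p\,D^+(\mathcal Z)+c\,I_w(\sigma_o)\,I_w(H)^2\qquad\text{for some }p\ge c. \tag{4}$$

*Here $D^+$ refers to the state with $w$ pinned, and $D^+=0$ if $w=o$. The constants do not depend on $\gamma$.*

*Proof.* The site $w$ lies in no core, so changing $h_w$ does not affect the terms $h_z^2W_z$. For $b>t$ we have

$$e^{b\sigma}=e^{t-b}e^{t\sigma}+(e^b-e^{2t-b})\mathbf 1_{\sigma=+}.$$

Apply this at $w$ for small $s$, with $b=a_w+sh_w$ and $t=s\tau$, where $\tau$ is free. The measure $\langle\cdot\rangle_s$ becomes a mixture. One component is the pinned measure, with weight $p(s)$. The other is the cleared measure with $h_w$ replaced by $\tau$, which I mark by a superscript $0$.

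Let $\tanh\lambda(s)$ be the mean of $\sigma_w$ when the entire field at $w$ is removed. Comparing the probabilities of $\sigma_w=-$ gives

$$1-p(s)=\frac{1-\tanh(\lambda(s)+a_w+sh_w)}{1-\tanh(\lambda(s)+s\tau)}.$$

Let dots denote $s$-derivatives at $0$, and put

$$m_0=\tanh\lambda(0),\qquad m_1=\tanh(\lambda(0)+a_w),\qquad \ell=\dot\lambda+h_w=I_w(H).$$

Choose $\tau$ so that $(1+m_0)(\dot\lambda+\tau)=(1+m_1)\ell$. This makes $\dot p=0$. Differentiating $\log(1-p)$ twice then gives

$$\begin{aligned}-\frac{\ddot p}{1-p}&=(1-m_0^2)(\dot\lambda+\tau)^2-(1-m_1^2)\ell^2-(m_1-m_0)\ddot\lambda\\&=(m_1-m_0)\Big[\frac{2(1+m_1)}{1+m_0}\ell^2-\ddot\lambda\Big].\end{aligned}$$

At $s=0$ the means of $\sigma_o$ in the two components differ by $(1-m_0)I_w(\sigma_o)$. Also $(1-p)(1-m_0)=1-m_1$. Hence

$$D=pD^++(1-p)D^0+(1-m_1)(m_1-m_0)\,I_w(\sigma_o)\Big[\frac{2(1+m_1)}{1+m_0}\ell^2-\ddot\lambda\Big].$$

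We have $D^0\ge0$ by hypothesis and $I_w(\sigma_o)\ge0$ by FKG.

Now use the hypothesis with target $w$ and with $h_w$ replaced by $-\dot\lambda$. The mean of $\sigma_w$ is then $\tanh(\lambda(s)-s\dot\lambda)$, whose second derivative is $(1-m_0^2)\ddot\lambda$. So $\ddot\lambda\le0$.

Finally, $a_w\ge\beta$ and finite energy give $1-m_1\ge c$ and $m_1-m_0\ge c$. Thus $p=(m_1-m_0)/(1-m_0)\ge c$. ∎

## 4. Lower bound – second step

The square in (4) can vanish at a given site. ***After boundedly many further pinnings, however, it cannot vanish both at the centre of a block and at a suitable neighbour, unless $h_z=0$.*** This gain pays for the block's term in (3).

**Proposition 3.** *There is $\gamma=\gamma(d,\beta_\pm)>0$ such that $D(\mathcal Z)\ge0$ for every state, every target, every $h$ and every intact $\mathcal Z$.*

*Proof.* I use induction on $|V|$ and, for fixed $|V|$, on the number of sites with positive field. If $a\equiv0$, then $\langle\sigma_o\rangle_s$ is odd in $s$, so $D=0$.

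Otherwise take $w$ with $a_w>0$. After $w$ is cleared, $\mathcal Z$ is intact for both targets $o$ and $w$. So Lemma 2 applies, and it suffices to show that $D^+(\mathcal Z)\ge0$. This is trivial if $w=o$. It follows by induction if $w$ lies in none of the blocks.

In the remaining case $w\ne o$ lies in the shell of exactly one block $B_z$. Let $\mathcal X_0$ be the state with $w$ pinned, and put

$$R=B_z\setminus\{w\},\qquad \mathcal Z'=\mathcal Z\setminus\{z\}.$$

The family $\mathcal Z'$ stays intact when sites of $B_z$ are pinned, cleared or taken as the target. By induction, then, all the quantities $D(\mathcal Z')$ below are nonnegative, and Lemma 2 applies to them.

*The cost.* In $\mathcal X_0$ let $f(\xi)=\langle\sigma_o\mid\sigma_R=\xi\rangle$, an increasing function. For $y\in R$ let $J_y$ be the covariance of $\sigma_o$ and $\sigma_y$, given that the spins on $R\setminus\{y\}$ are all $+$.

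Choose $y$ to maximize $J_y$. The Markov property makes $J$ vanish on the core, so $y$ can be taken in the shell. If $o\in R$, then necessarily $y=o$.

If $o\notin R$, Lemma 1(i) shows that flipping one coordinate of any $\xi$ changes $f$ by at most $CJ_y$. If $o\in R$ the same holds, because then $J_y\ge c$. Since $W_z$ is a bounded function of $\sigma_R$,

$$\langle\sigma_o;W_z\rangle_{\mathcal X_0}=\langle f;W_z\rangle_{\mathcal X_0}\le C_1J_y. \tag{5}$$

*The pinnings.* By Menger's theorem, the shell contains two disjoint paths from $\{w,y\}$ to $\{z+2e_1,z-2e_1\}$. A path may consist of one site. By symmetry, suppose that the path from $y$ ends at $z+2e_1$, and put $x=z+e_1$.

Pin the sites after $w$ on the path from $w$, one at a time. Then pin the connected set $K_z\setminus\{z,x\}$, starting at $z-e_1$ and always choosing a neighbour of a site already pinned. Call the resulting state $\mathcal X_1$.

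Each of these sites has positive field when its turn comes, and none of them is $o$. At most $5^d$ applications of (4) give

$$D_{\mathcal X_0}(\mathcal Z')\ge c\,D_{\mathcal X_1}(\mathcal Z'). \tag{6}$$

*The gain.* In $\mathcal X_1$ both $z$ and $x$ have positive field, and $x$ is the only remaining neighbour of $z$. The path $z,x,z+2e_1,\dots,y$ is unpinned, and can meet $o$ only at $y$. Apply Lemma 1(iii) along this path, and then Lemma 1(ii) to the rest of $R\setminus\{y\}$. This gives

$$I_z(\sigma_o)\ge cJ_y,\qquad I_x(\sigma_o)\ge cJ_y. \tag{7}$$

Write $H=h_z\sigma_z+H_1$. By the Markov property, $I_z(H_1)=I_z(\sigma_x)I_x(H_1)$. Consequently

$$I_z(H)-I_z(\sigma_x)I_x(H)=h_z\big(1-I_z(\sigma_x)I_x(\sigma_z)\big).$$

The bracket is at least $c$ by finite energy. So one of $|I_z(H)|$ and $|I_x(H)|$ is at least $c|h_z|$. Apply (4) at that site, and use (6) and (7). The result is

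$$D_{\mathcal X_0}(\mathcal Z')\ge c_1h_z^2J_y.$$

Neither $c_1$ nor $C_1$ depends on $\gamma$. By (3) and (5),

$$D^+(\mathcal Z)\ge(c_1-\gamma C_1)h_z^2J_y.$$

The choice $\gamma=c_1/C_1$ closes the induction. ∎

*Proof of Theorem 1.* Return to the zero-field torus. Fix an edge $uv$, and write $\alpha_u=\langle\sigma_uH\rangle$. In the field $sh$,

$$\langle\sigma_v\mid\sigma_u=+\rangle_s=\frac{\langle\sigma_v\rangle_s+\langle\sigma_u\sigma_v\rangle_s}{1+\langle\sigma_u\rangle_s}.$$

Expand this to second order. For the state with $u$ pinned and target $v$, we get

$$D(\varnothing)=Q_{uv}(H)-2E_L\alpha_u^2,\qquad Q_{uv}(H):=2\alpha_u\alpha_v-\langle\sigma_u\sigma_v;H^2\rangle.$$

By spin-flip symmetry, the covariance of $\sigma_v$ and $W_z$ in this state is $\langle\sigma_u\sigma_v;W_z\rangle$.

Any family of disjoint blocks avoiding $u$ and $v$ is intact. Each block meets fewer than $9^d$ others, so the blocks avoiding $u,v$ can be divided into $9^d$ such families. Averaging Proposition 3 over these families gives

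$$Q_{uv}(H)\ge2E_L\alpha_u^2+9^{-d}\gamma\sum_{z:\,u,v\notin B_z}h_z^2\langle\sigma_u\sigma_v;W_z\rangle. \tag{8}$$

The covariances in this sum lie in $[0,d]$. Their sum over all $z$ is $E_L'$, and at most $2\cdot5^d$ of them are omitted.

Take $h_x=\cos k\cdot x$ and then $h_x=\sin k\cdot x$. In both cases $\alpha_u=S_L(k)h_u$. Add the two versions of (8), sum over the $dN$ edges and divide by $N$. The left side becomes $U_L(k)$, so

$$U_L(k)\ge2dE_LS_L(k)^2+d\,9^{-d}\gamma\,(E_L'-2d\,5^d)_+ . \tag{9}$$

Griffiths' inequality gives $E_L\ge\tanh\beta$. Also $NS_L(k)$ is the sum of the variances of the two choices of $H$. Conditioning on one sublattice makes the remaining spins independent, so $S_L(k)\ge c$ by finite energy. The first term of (9) is therefore at least $c$, and (1) follows. ∎

## 5. Upper bound, reflection positivity, high dimensions

I use three published facts.

- The infrared bound $S_L(k)\le1/(2\beta\varepsilon(k))$ holds for $k\ne0$ [10].
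- Even correlations in the free and plus states agree at every $\beta$ [11]. By Griffiths' inequalities they are then continuous in $\beta$, and they are the limits of the torus correlations.
- For $\beta\ne\beta_c$, $\langle\sigma_0;\sigma_x\rangle^+$ decays exponentially [12].

For $\beta\ne\beta_c$ it follows that $S_\beta$ is continuous in $k$, and that

$$N^{-1}\sum_kS_L(k)\delta_k\ \longrightarrow\ (\langle\sigma_0\rangle^+)^2\delta_0+S_\beta(k)\frac{dk}{(2\pi)^d} \tag{10}$$

weakly, as probability measures. In particular $S_\beta$ obeys the infrared bound. Until the last paragraph of this section, assume $\beta_1,\beta_2\ne\beta_c$.

*Proof of Theorem 2(a).* Insert the infrared bound in (1) and integrate over $\beta$. Test against nonnegative continuous functions supported away from $k=0$, and use (10). ∎

***A sum rule turns the lower bound into an upper bound.***

*Proof of (b).* The sum rule is

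$$N^{-1}\sum_k\varepsilon(k)S_L(k)=d(1-E_L).$$

Its limit gives the left inequality.

For the right inequality, $U_L\ge0$ implies $S_L'\le2dS_L^2$, and hence $|S_L'|\le-S_L'+4dS_L^2$. Using $\varepsilon S_L\le1/(2\beta)$ and $N^{-1}\sum_k S_L=1$, we find

$$N^{-1}\sum_k\varepsilon(k)|S_L'(k)|\le dE_L'+2d/\beta.$$

Griffiths' inequality and finite energy give $E_L'\ge1-E_L^2\ge c$, so the right side is at most $CE_L'$. Integrate over $\beta$ and let $L\to\infty$, using the lower semicontinuity of total variation. ∎

The bound $E_L'\ge c$ also shows that $\Delta E\ge c\,\Delta\beta$.

To pass from an average to a single wave vector I need smoothness in $k$, uniformly in $\beta$. It comes from the standard spectral representation (see [13]).

**Lemma 4.** *For each $k\ne0$ there are a basis $u_1,\dots,u_d$ and constants $r,M>0$ with the following property. For every $\beta\in[\beta_-,\beta_+]\setminus\{\beta_c\}$, every $j$, and every $q$ in*
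$$P=\Big\{k+\sum_i t_iu_i:\ |t_i|\le r\Big\},$$
*the function $\zeta\mapsto S_\beta(q+\zeta u_j)$ extends analytically to $|\zeta|\le4r$, with modulus at most $M$.*

*Proof.* Suppose $k_1\notin2\pi\mathbb Z$. Take $u_j=e_j$ if $k_j\notin2\pi\mathbb Z$, and $u_j=e_1+e_j$ otherwise. For $u=u_j$ write $q=q_\perp+pu$ with $q_\perp\cdot u=0$, and set

$$g_n=\sum_{x\cdot u=n}e^{iq_\perp\cdot x}\langle\sigma_0;\sigma_x\rangle^+ .$$

The plus state is reflection positive in the plane $x\cdot u=0$. Apply this to linear combinations of centred spins, with transverse wave vector $q_\perp$ on growing boxes. It shows that $(g_{n+m})_{n,m\ge0}$ is positive semidefinite. Since $g_n$ is even and decays exponentially, $g_n=\int\lambda^{|n|}d\rho(\lambda)$ for a positive measure $\rho$ on $(-1,1)$. For $u=e_j$, reflection through bonds restricts $\rho$ to $[0,1)$. Summing over $n$,

$$S_\beta(q)=\int\frac{1-\lambda^2}{1+\lambda^2-2\lambda\cos p}\,d\rho(\lambda).$$

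For $q$ near $k$, the number $p$ stays away from $2\pi\mathbb Z$ in the axial case, and from $\pi\mathbb Z$ in the diagonal case. So the denominator is bounded below on the support of $\rho$. For small $r$, replacing $p$ by $p+\zeta$ changes it by at most half. The continuation is then bounded by $2S_\beta(q)$, which the infrared bound controls. ∎

*Proof of (c).* I use a Nikolskii-type inequality. Let $f$ be analytic, with $|f|\le2M$ on $|\zeta|\le4r$. Its Taylor polynomial $f_n$ of degree $n\geq1$ is within $M4^{-n}$ of $f$ on $[-r,r]$.

The function $f_n(r\cos\theta)\sin\theta$ is a trigonometric polynomial of degree at most $n+1$. Each of its Fourier coefficients has modulus at most $(\pi r)^{-1}\int_{-r}^r|f_n|$. Evaluating at $\theta=\pi/2$ gives

$$|f(0)|\le C_k\,n\Big(\int_{-r}^r|f|+4^{-n}\Big).$$

Apply this to $\Delta S$ along $u_1,\dots,u_d$ in turn. We may assume that $\varepsilon$ is bounded below on $P$, so part (b) gives

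$$|\Delta S(k)|\le C_kn^d\Big(\int_P|\Delta S|+4^{-n}\Big)\le C_kn^d(\Delta E+4^{-n}).$$

Choose $n=\lceil\log(e/\Delta E)\rceil$. ∎

*Proof of (d).* Let $d\ge5$, $\beta<\beta_c$ and $G(x)=\langle\sigma_0\sigma_x\rangle$. The infrared bound in position space is $G(x)\le C(1+|x|)^{2-d}$ [13].

Newman's inequality [14] states that $\langle\sigma_u\sigma_A\rangle\le\sum_{a\in A}G(u-a)\langle\sigma_{A\setminus a}\rangle$, where $\sigma_A$ is the product of spins over a list $A$. Applying it twice gives, for $A$ of even length,

$$0\le\langle\sigma_A;\sigma_u\sigma_v\rangle\le\sum_{a,b}G(u-a)G(v-b),$$

where $a,b$ run over distinct entries of $A$.

Since $G\in\ell^2$, the Cauchy–Schwarz inequality shows that all two- and four-point functions are Lipschitz in $\beta$, with a common constant. It also shows that the edges at distance greater than $n$ from $0$ contribute at most $Cn^{-1/2}$ to

$$G'(x)=\sum_{uv}\langle\sigma_0\sigma_x;\sigma_u\sigma_v\rangle.$$

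A change of $\beta$ by $\eta$ therefore changes $G'(x)$ by at most $C(n^d\eta+n^{-1/2})$. Optimizing over $n$ gives $C\eta^{\vartheta}$ with $\vartheta=1/(2d+1)$, uniformly in $x$.

It follows that, for $\beta\pm\eta\in[\beta_-,\beta_c)$, the function $F=S_{\beta+\eta}-2S_\beta+S_{\beta-\eta}$ has Fourier coefficients bounded by $C\eta^{1+\vartheta}$. Let $\varphi$ be a smooth cutoff supported in $P$, with $\varphi(k)=1$. The Fourier coefficients of $\varphi F$ are then bounded by $C_k\eta^{1+\vartheta}$. By Lemma 4 and integration by parts along the $u_j$, they are also bounded by $C_{k,m}(1+|x|)^{-m}$ for every $m$. Interpolating between the two bounds and summing over $x$ gives

$$|F(k)|\le C_k\eta^{1+\vartheta/2}.$$

So the difference quotients of $\beta\mapsto S_\beta(k)$ with steps $\eta$ and $2\eta$ from a common endpoint differ by at most $C_k\eta^{\vartheta/2}$. Double the step repeatedly, towards the farther end of $[\beta_-,\beta_c)$, until it is comparable to the length of that interval. The errors form a geometric series, and the last quotient is bounded because $S_\beta(k)$ is. Hence $|\Delta S(k)|\le C_k\Delta\beta\le C_k\Delta E$. ∎

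Finally, (c) and the continuity of $E$ show that $S_\beta(k)$ converges as $\beta\to\beta_c$, with the same limit from both sides. All four parts pass to this limit, part (b) by dominated convergence. This completes the proof of Theorem 2.

## 6. Summing up, the peak

Say that *the specific heat diverges from above* if $\Delta E/\Delta\beta\to\infty$ as $\beta_1<\beta_2$ increase to $\beta_c$.

**Corollary.**

*(i) In every dimension $d\ge2$, as $T\to T_N$ from either side,*
$$\frac{\log|T\chi(T)-T_N\chi(T_N)|}{\log|E(1/T)-E(1/T_N)|}\longrightarrow1.$$

*(ii) Suppose the specific heat diverges from above. Then the difference quotients of $\chi$ in $T$ tend to $+\infty$ as $T\downarrow T_N$, and $\chi$ attains its maximum over $[T_N,\infty)$ only at temperatures strictly above $T_N$. Moreover, for every $k\ne0$, $S(k)$ increases strictly with $T$ just above $T_N$.*

*(iii) For $d\ge5$ the difference quotients of $\chi$ stay bounded as $T\downarrow T_N$.*

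*Proof.* Part (i) follows from (2) and the continuity of $E$.

For (ii), the infrared bound gives $S_\beta(\pi,\dots,\pi)\le1/(4d\beta)$. Combined with (2), this yields

$$\chi(T_1)-\chi(T_2)\ge c\beta_-\Delta E-\frac{\Delta\beta}{4d\beta_-}.$$

So the slope diverges, and $\chi$ exceeds $\chi(T_N)$ just above $T_N$. The maximum exists because $\chi$ is continuous and tends to $0$ as $T\to\infty$. The statement for general $k$ follows from Theorem 2(a).

Part (iii) follows from Theorem 2(d). ∎

***The assertion recalled in the memoir thus needs only one input, the divergence of the specific heat.*** In two dimensions Onsager's solution supplies it, and the slope of $\chi$ is at least of order $|\log|T-T_N||$. In three dimensions, relation (2) and the equality of exponents are unconditional. The displacement of the peak is conditional on that divergence, which I have not proved.

Two questions remain open here. One is to remove the logarithm from (2) in the cases not covered by Theorem 2(d). The other is to show that $\Delta S(k)/\Delta E$ tends to a limit at the critical point.

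### References

1. E. Domany, *Michael E. Fisher – teacher, mentor, colleague and friend: a (very) personal account*, arXiv (January 2023).
2. M. E. Fisher, Phil. Mag. **7**, 1731 (1962).
3. M. F. Sykes and M. E. Fisher, Physica **28**, 919 (1962); M. E. Fisher and M. F. Sykes, Physica **28**, 939 (1962).
4. M. E. Fisher and J. S. Langer, Phys. Rev. Lett. **20**, 665 (1968).
5. V. Martín-Mayor, A. Pelissetto and E. Vicari, *Critical structure factor in Ising systems*, arXiv:cond-mat/0202393.
6. W. P. Orrick, B. G. Nickel, A. J. Guttmann and J. H. H. Perk, arXiv:cond-mat/0103074; Y. Chan, A. J. Guttmann, B. G. Nickel and J. H. H. Perk, arXiv:1012.5272.
7. J. Ding, J. Song and R. Sun, Probab. Theory Relat. Fields **186**, 477 (2023).
8. O. Abdelghani, R. Bauerschmidt, T. Bodineau and B. Dagallier, arXiv:2609.08980; F.-H. Ho, arXiv:2609.10528.
9. M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
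10. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).
11. A. Raoufi, Ann. Probab. **48**, 760 (2020); see also T. Bodineau, Probab. Theory Relat. Fields **135**, 153 (2006), and M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).
12. M. Aizenman, D. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987); H. Duminil-Copin, S. Goswami and A. Raoufi, Commun. Math. Phys. **374**, 891 (2020).
13. M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021), Section 5.
14. C. M. Newman, Z. Wahrsch. verw. Gebiete **33**, 75 (1975).
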